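\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\RR}{\mathbf{R}}
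\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title[Numerical dimension and section rings]{Numerical dimension, section rings and locally ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau proved that $\kappa_\sigma(D)\leq\kappa_\sigma(D|_Y)$ when $Y\subset X$ is locally ample, $D$ is pseudoeffective and $D|_Y$ is not big.
We extend this inequality to subvarieties whose normal bundle is only big, in any characteristic.
If $Y$ meets the smooth locus, we show that the restricted linear series on $Y$ compute $\kappa_\sigma(D)$ exactly.
Our main result is a Lefschetz theorem: if $X$ is normal and $D$ is Cartier and nef along $Y$, then the section ring of $D|_Y$ is integral over that of $D$.
Thus $D$ and $D|_Y$ have the same numerical dimension and the same Iitaka dimension, and a nef $D$ is semiample if and only if $D|_Y$ is.
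For a smooth ample subvariety of a smooth variety in characteristic zero, the two rings are isomorphic.
Both equalities can fail for movable divisors.
\end{abstract}

\maketitle

\section{Introduction}
We study how much of a divisor on a projective variety $X$ can be recovered from its restriction to a positively embedded subvariety $Y$.
A line bundle is \textit{$q$-ample} if twisting by its high powers kills the cohomology of any coherent sheaf in degrees greater than $q$.

Let $r$ be the codimension of $Y$.
Following Ottem \cite{Ott12}, $Y$ is \textit{ample} if the exceptional divisor of the blowup along $Y$ is $(r-1)$-ample.
Following Lau \cite{Lau18}, $Y$ is \textit{locally ample} if the normal bundle of this divisor is $(r-1)$-ample.
We use a weaker condition, and call the subvarieties satisfying it \textit{locally big} (Definition \ref{def:big}).
They include all locally ample subvarieties in characteristic zero.
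In any characteristic, they include the l.c.i.\ subvarieties whose normal bundle is big in the sense of Viehweg; such a bundle need not be nef.
We say that $\eta\in\N^1(X)_\RR$ is \textit{nef along $Y$} if it is a limit of classes of $\QQ$-divisors whose stable base loci are disjoint from $Y$.
Nef classes have this property.

Let $\eta$ be pseudoeffective, with $\eta|_Y$ not big.
The inequality $\kappa_\sigma(\eta)\leq\kappa_\sigma(\eta|_Y)$ was proved by Nakayama for smooth ample divisors \cite[Proposition V.2.7]{Nak04}.
Ottem \cite{Ott16} proved it when $X$ is smooth, $Y$ has ample normal bundle and $\eta|_Y=0$, settling a conjecture of Peternell \cite{Pet12}.
The most general result known to us is Lau's \cite[Theorem A]{Lau18}, which covers all locally ample subvarieties in characteristic zero.
Fulger \cite{Ful21} obtained its consequence for curve classes in arbitrary characteristic, and Halic \cite{Hal19} studied other weak positivity conditions on normal bundles.
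Our first theorem contains Lau's and supplements it with two equalities.
Here $\kappa_\sigma(X|Y,\eta)$ is defined like $\kappa_\sigma(\eta|_Y)$, but counting only sections that come from $X$.

\begin{thmx}\label{thm:A}
Let $Y$ be a locally big subvariety of a projective variety $X$, and let $\eta\in\N^1(X)_\RR$ be a pseudoeffective class whose restriction to $Y$ is not big.
\begin{enumerate}
\item We have $\kappa_\sigma(\eta)\leq\kappa_\sigma(\eta|_Y)$.
\item If $Y$ meets the smooth locus of $X$, then $\kappa_\sigma(\eta)=\kappa_\sigma(X|Y,\eta)$.
\item If $\eta$ is nef along $Y$, then $\kappa_\sigma(\eta)=\kappa_\sigma(\eta|_Y)$.
\end{enumerate}
\end{thmx}

The numerical dimension counts sections after an ample twist.
The main result of this paper says that, in case (3), the twist can be removed.
Write $R(X,L)=\bigoplus_{m\geq0}H^0(X,mL)$.

\begin{thmx}\label{thm:B}
Let $Y$ be a locally big subvariety of a normal projective variety $X$.
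Let $L$ be a line bundle which is nef along $Y$ and whose restriction to $Y$ is not big.
Then the restriction map
\[
R(X,L)\longrightarrow R(Y,L|_Y)
\]
is injective, and $R(Y,L|_Y)$ is integral over its image.
In particular, $\kappa(L)=\kappa(L|_Y)$.
If $L$ is nef, then $L$ is semiample if and only if $L|_Y$ is semiample.
\end{thmx}

So nonvanishing, abundance and semiampleness of a nef line bundle of numerical dimension $\nu$ can be tested on any one locally big subvariety of dimension at least $\nu+1$, whatever its codimension and singularities.
The injectivity is easy, and inequalities of the type $\kappa(L)\leq\kappa(L|_Y)$ go back to Peternell, Schneider and Sommese \cite{PSS99}.
The point of the theorem is to construct sections on $X$, where none are assumed to exist.
In the smooth case we deduce that every section extends.

\begin{thmx}\label{thm:C}
In characteristic zero, let $Y\subset X$ be smooth projective varieties such that the normal bundle of $Y$ is ample, and let $L$ be as in Theorem \ref{thm:B}.
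Then every section of $L|_Y$ extends uniquely to the formal completion of $X$ along $Y$.
If $Y$ is an ample subvariety, then $H^0(X,L)\to H^0(Y,L|_Y)$ is an isomorphism.
\end{thmx}

For numerically trivial $L$, these are statements about the kernel of $\operatorname{Pic}X\to\operatorname{Pic}Y$, as in \cite[Section 3]{Ott16} and \cite[Section 3]{dFL19}.
As a further application, we give a criterion for a fibration of $Y$ to extend to $X$ (Corollary \ref{cor:morphisms}).

Section \ref{sec:examples} shows that the hypotheses are needed.
The bound $\dim Y\geq\nu+1$ is optimal, and normality cannot be dropped.
The equalities $\kappa_\sigma(L)=\kappa_\sigma(L|_Y)$ and $\kappa(L)=\kappa(L|_Y)$ both fail for a movable $L$ and a smooth very ample divisor $Y$.
For pseudoeffective $L$ that are not nef along $Y$, we do not determine the integral closure of $R(X,L)$ in $R(Y,L|_Y)$.

The proof of Theorem \ref{thm:A}(1) follows Ottem and Lau in bounding orders of vanishing along $Y$.
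Theorem \ref{thm:B} uses auxiliary polynomials, as in Diophantine approximation and in the algebraization theorems of Hartshorne \cite{Har68} and Bost \cite{Bos01}.
We construct polynomials that vanish to high order along the graph of a section $s$ of $L|_Y$.
A resultant estimate forces them to share a factor, which gives an algebraic equation for $s$.
The Hodge index theorem then shows that this equation is monic.

\begin{notation}
The ground field $k$ is algebraically closed, of any characteristic unless stated otherwise.
Varieties are integral and projective.
Throughout, $n=\dim X$, $d=\dim Y$ with $0<d<n$, and $A$ is an ample Cartier divisor on $X$.
Line bundles are written additively, and pullbacks are often omitted.
We write $\alpha\preceq\beta$ if $\beta-\alpha$ is pseudoeffective.
The Iitaka dimension $\kappa$ is the transcendence degree of the section ring minus one, or $-\infty$ if that ring is $k$.
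On a normal variety this is the usual definition.
\end{notation}

\section{Preliminaries}
This section fixes the definitions and collects some tools.

\subsection{\texorpdfstring{$\sigma$}{sigma}-dimension}
Represent $\eta\in\N^1(X)_\RR$ by $D=\sum a_iC_i$, with $a_i\in\RR$ and $C_i$ Cartier, and put $D_t=\sum\lfloor ta_i\rfloor C_i$.
For a line bundle $M$, let $h^0(X|Y,M)$ be the rank of $H^0(X,M)\to H^0(Y,M|_Y)$.

\begin{definition}[cf.\ \cite{Lau18}]
The number $\kappa_\sigma(\eta)$ is the largest integer $l$ such that
\[
\limsup_{t\to\infty}t^{-l}\,h^0(X,D_t+B)>0
\]
for some Cartier divisor $B$.
Using $h^0(X|Y,D_t+B)$ instead defines $\kappa_\sigma(X|Y,\eta)$.
\end{definition}

If $D'$ is another representative, the classes of $D'_t-D_t$ are bounded.
By Fujita vanishing and Castelnuovo--Mumford regularity, one fixed twist makes all of these divisors base point free.
Hence both numbers depend only on $\eta$.

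\begin{lemma}\label{lem:nef}
Suppose $\beta=\eta|_Y$ is nef, and let $\nu$ be the largest $j$ with $\beta^j\cdot A^{d-j}>0$.
\begin{enumerate}
\item For every Cartier divisor $B$ on $Y$, we have $h^0(Y,D_t+B)=O(t^\nu)$.
\item Let $V$ be a variety of dimension $n$ with an ample divisor $H$. Let $G$ be an effective Cartier divisor on $V$ with a surjective morphism $\Supp G\to Y$. Then $\beta^j\cdot G\cdot H^{n-1-j}>0$ for $0\leq j\leq\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every subvariety of $Y$ is a component of a complete intersection of multiples of $A$.
Hence every intersection number on $Y$ involving $\beta^{\nu+1}$ is zero.
After enlarging $B$, Fujita vanishing gives $h^0(Y,D_t+B)=\chi(Y,D_t+B)$.
Since $D_t-tD$ is bounded, (1) follows from Riemann--Roch.

For (2), take a component $G_0$ mapping onto $Y$ and $b>0$ such that $bH-A$ is ample on $G_0$. Then
\[
b^{d-j}\,\beta^j\cdot H^{n-1-j}\cdot G_0\geq\beta^j\cdot A^{d-j}\cdot H^{n-1-d}\cdot G_0.
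\]
The right side is a positive multiple of $\beta^j\cdot A^{d-j}$, which is positive for $j\leq\nu$.
The other components contribute nonnegative terms.
\end{proof}

\subsection{Volumes}
We use the standard properties of the volume \cite{Laz04,LM09}.
It is continuous, homogeneous and increasing for $\preceq$.
A generically finite pullback multiplies it by the degree.
For a big Cartier divisor, the limsup defining it is a limit.
If $H$ is ample on an $n$-dimensional variety $V$, and $M$ is a nef class on a birational model of $V$ with $M\preceq\theta$, then
\begin{equation}\label{eq:vol}
\vol(\theta+\epsilon H)\geq(M+\epsilon H)^n\geq\epsilon^{n-j}\,M^j\cdot H^{n-j}\qquad(\epsilon>0,\ 0\leq j\leq n).
\end{equation}

The next lemma uses a familiar Frobenius argument; compare \cite{CHMS14}.

\begin{lemma}\label{lem:frob}
There is a Cartier divisor $B_0$ on $X$ such that $n!\,h^0(X,M+B_0)\geq\vol(M)$ for every Cartier divisor $M$.
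\end{lemma}
\begin{proof}
Suppose first that $k$ has characteristic $p>0$.
Let $H$ be very ample and let $\omega$ be the dualizing sheaf, which is torsion-free of rank one.
For $e\gg0$, Serre vanishing shows that $(\Fr^e_*\omega)((n+1)H)$ is $0$-regular, hence globally generated.
Choose a map $\OO_X(-(n+1)H)^{\oplus p^{en}}\to\Fr^e_*\omega$ that is an isomorphism at the generic point.
Applying $\mathscr Hom(-,\omega)$ and duality for $\Fr^e$ gives injections
\[
\Fr^e_*\OO_X\hookrightarrow\mathscr Hom(\Fr^e_*\omega,\omega)\hookrightarrow\omega((n+1)H)^{\oplus p^{en}}.
\]
Twist by $M$, take sections and let $e\to\infty$. We get
\begin{equation}\label{eq:frob}
\vol(M)\leq n!\,h^0\bigl(X,\omega((n+1)H+M)\bigr).
\end{equation}
It remains to embed $\omega((n+1)H)$ in a line bundle.

In characteristic zero, take a resolution $\mu:X'\to X$ and a very ample $H$ on $X'$.
For a given $M$, a general reduction to positive characteristic preserves the right side of \eqref{eq:frob} on $X'$.
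By semicontinuity it does not decrease the left side.
So \eqref{eq:frob} holds on $X'$.
Now embed $\mu_*(\omega_{X'}((n+1)H))$ in a line bundle.
\end{proof}

\subsection{Locally big subvarieties}
Let $\pi:\tilde X\to X$ be the normalized blowup along $Y$.
Let $E$ be the scheme-theoretic preimage of $Y$, which is a Cartier divisor, and let $E_j$ be its reduced irreducible components.

\begin{definition}[Locally big subvariety]\label{def:big}
The subvariety $Y$ is \textit{locally big} if every $E_j$ maps onto $Y$ and there is $\delta>0$ with the following property:
if $\beta\in\N^1(Y)_\RR$ and $\beta-E$ is pseudoeffective on some $E_j$, then $\delta A\preceq\beta$ on $Y$.
\end{definition}

Changing $A$ only changes $\delta$.
The following proposition is proved in the appendix.

\begin{proposition}\label{prop:big}
The subvariety $Y$ is locally big in each of the following cases.
\begin{enumerate}
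\item The characteristic is zero and $Y$ is locally ample.
\item $Y$ is l.c.i.\ in $X$ with normal bundle $\mathscr N$, and $(\Sym^b\mathscr N)(-A)$ is generically generated by global sections for some $b\geq1$.
\end{enumerate}
\end{proposition}

\section{Orders of vanishing}
From now on $Y$ is locally big, and $\delta$ is as in Definition \ref{def:big}.
We often use the following observation. If $\beta\in\N^1(Y)_\RR$ is not big and $u\geq0$, then
\begin{equation}\label{eq:notbig}
vA\preceq u\beta+wA\quad\Longrightarrow\quad v\leq w.
\end{equation}

\begin{lemma}\label{lem:pieces}
There is a constant $a_0$, and for each $i\geq0$ there are integers $b_i,c_i$, such that the following hold for every line bundle $M$ on $Y$.
\begin{enumerate}
\item If $H^0(E,M-iE)\neq0$, then $\delta iA\preceq M+a_0A$.
\item $h^0(E,M-iE)\leq c_i\,h^0(Y,M+b_iA)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\tilde X$ is normal, we can build $E$ by adding one prime Weil divisor at a time.
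This filters $\OO_E$ with graded pieces that are torsion-free of rank one on the $E_j$.
Choose $b$ with $bA-E$ ample.
For large $c$, each piece embeds in the corresponding $\OO_{E_j}(c(bA-E))$.
A nonzero section of $M-iE$ on $E$ therefore makes $M+cbA-(i+c)E$ effective on some $E_j$.
This gives (1), with $a_0=cb$.

All associated points of $E$ lie over the generic point of $Y$.
So $\pi_*\OO_E(-iE)$ is torsion-free on $Y$, and embeds in some $\OO_Y(b_iA)^{\oplus c_i}$.
This gives (2).
\end{proof}

\begin{lemma}\label{lem:order}
Let $M$ be a line bundle on $X$ and $i\geq0$. If $H^0(\tilde X,M-iE)\neq0$, then $\delta iA\preceq M$ on $Y$.
\end{lemma}
\begin{proof}
Take a nonzero section $\sigma$, viewed as a section of $M$.
Let $i'\geq li$ be maximal such that $\sigma^l$ vanishes on $i'E$.
Then $H^0(E,lM-i'E)\neq0$, so $\delta liA\preceq lM+a_0A$.
Divide by $l$ and let $l\to\infty$.
\end{proof}

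\section{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of (1)]
Fix a Cartier divisor $B$, and choose $b$ with $D_t+B\preceq t\eta+bA$ on $Y$ for all $t\geq0$.
By Lemma \ref{lem:pieces}(1) and \eqref{eq:notbig}, we have $H^0(E,D_t+B-iE)=0$ for $i>i_0:=\lfloor(b+a_0)/\delta\rfloor$.
Filter sections by their order along $E$ and apply Lemma \ref{lem:pieces}(2):
\begin{equation}\label{eq:upper}
h^0(X,D_t+B)\leq\sum_{i=0}^{i_0}h^0(E,D_t+B-iE)\leq\sum_{i=0}^{i_0}c_i\,h^0(Y,D_t+B+b_iA).
\end{equation}
Since $i_0$ does not depend on $t$, this proves (1).
\end{proof}

For (2) we differentiate sections, in the spirit of \cite{ELN96}.

\begin{proof}[Proof of (2)]
Clearly $\kappa_\sigma(X|Y,\eta)\leq\kappa_\sigma(\eta)$.
Let $y$ be the generic point of $Y$.
Since $\OO_{X,y}$ is regular and every $E_j$ dominates $Y$, the divisor $E$ is prime and $\ord_E$ is the order at $y$.
By the proof of (1), nonzero sections of $D_t+B$ have order at most $i_0$ at $y$.

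Move $B$ and the $C_i$ by linear equivalence so that their supports avoid $y$, and view sections as rational functions.
Near a general point of $Y$, choose \'etale coordinates with $Y=\{x_1=\dots=x_r=0\}$.
Let $\partial_1,\dots,\partial_c$ be the Hasse derivatives in $x_1,\dots,x_r$ of order at most $i_0$.
They act on $k(X)$ and preserve $\OO_{X,y}$.
For each nonzero $\varphi\in H^0(X,D_t+B)$, some $\partial_j\varphi$ is a unit at $y$.

We claim that there is an effective Cartier divisor $B'$ avoiding $y$ such that each $\partial_j$ maps $\OO_X(D_t+B)$ into $\OO_X(D_t+B+B')$, for all $t$.
Given the claim, the map $\varphi\mapsto(\partial_j\varphi|_Y)_j$ shows that
\[
h^0(X,D_t+B)\leq c\,h^0(X|Y,D_t+B+B'),
\]
which proves (2).

Cover $X$ by finitely many affine open sets $U$ containing $y$ on which $B$ and the $C_i$ are principal.
Let $u_1,\dots,u_l$ be their equations on $U$; these are units at $y$.
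On differential operators of order at most $i_0$, the conjugations $\partial\mapsto u_i\partial u_i^{-1}$ commute.
They are unipotent, because $u_i\partial u_i^{-1}-\partial$ has smaller order than $\partial$.
Hence, as $u$ runs over all Laurent monomials in the $u_i$, the operators $u\partial_ju^{-1}$ span a finite-dimensional $k$-vector space.
Each of them maps $\OO(U)$ into a finitely generated $\OO(U)$-submodule of $\OO_{X,y}$, since it factors through a module of principal parts.
So all of them map $\OO(U)$ into $g_U^{-1}\OO(U)$, for one $g_U\in\OO(U)$ with $g_U(y)\neq0$.
Take for $B'$ a divisor in a large multiple of $A$ that avoids $y$ and contains the closures of the schemes $\{g_U=0\}$.
\end{proof}

\begin{proof}[Proof of (3)]
The class $\eta|_Y$ is nef. Let $\nu$ be as in Lemma \ref{lem:nef}, so that $\kappa_\sigma(\eta)\leq\kappa_\sigma(\eta|_Y)\leq\nu$.
We show that $\kappa_\sigma(\eta)\geq\nu$.

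Write $\eta=\lim\eta_l$, where the $\eta_l$ are $\QQ$-divisors whose stable base loci avoid $Y$.
On $\tilde X$, blow up the base ideal of a suitable multiple of $\eta_l$.
This gives a nef $M_l$ such that $\eta_l-M_l$ is effective and disjoint from $E$.
Fix an ample $H$ on $\tilde X$ with $H-E$ ample. By \eqref{eq:vol},
\[
\vol(\eta_l+\epsilon H)\geq\epsilon^{n-\nu}M_l^\nu\cdot H^{n-\nu}\geq\epsilon^{n-\nu}\,\eta_l^\nu\cdot E\cdot H^{n-1-\nu}.
\]
Let $l\to\infty$ and use Lemma \ref{lem:nef}(2).
Since $H\preceq bA$ for some $b$, we find $c>0$ with $\vol(\eta+\epsilon A)\geq c\,\epsilon^{n-\nu}$.
Equivalently, $\vol(t\eta+A)\geq ct^\nu$.
Choose $b'$ with $t\eta+A\preceq D_t+b'A$ for all $t$.
Then Lemma \ref{lem:frob} gives $n!\,h^0(X,D_t+b'A+B_0)\geq ct^\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}
Let $X$, $Y$ and $L$ be as in the theorem, and put $\nu=\kappa_\sigma(L|_Y)<d$.
If a nonzero section of $mL$ vanished on $Y$, Lemma \ref{lem:order} would contradict \eqref{eq:notbig}.
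So the restriction map is injective.

By the proof of Theorem \ref{thm:A}(3), after replacing $A$ by a multiple there is $c>0$ with
\begin{equation}\label{eq:lower}
h^0(X,mL+A)\geq c\,(m+1)^\nu\qquad\text{for all }m\geq0.
\end{equation}
Lemma \ref{lem:frob}, \eqref{eq:upper} and Lemma \ref{lem:nef}(1) give $\vol(mL+A)=O(m^\nu)$.
Consequently, for any variety $V$ generically finite and surjective over $X$, and any ample $H$ on $V$,
\begin{equation}\label{eq:volupper}
\vol_V(L+\epsilon H)=O(\epsilon^{n-\nu})\qquad\text{as }\epsilon\to0.
\end{equation}
Since we may replace $L$ by a multiple, it suffices for integrality to treat a nonzero section $s\in H^0(Y,L|_Y)$. We fix such a section.

\subsection{Auxiliary polynomials}
Let $\mathbf L\to\tilde X$ be the total space of $L$, and let $T$ be the tautological section of $L$ on $\mathbf L$.
Pull $s$ back to the scheme $E$.
Let $\Sigma\subset\mathbf L$ be its graph, with ideal $J$, and let $\Sigma_j\subset\Sigma$ be the graph over $E_j$.

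A \textit{polynomial of type $(m,a)$} is an expression
\[
F=\sum_{i=0}^mf_iT^i,\qquad f_i\in H^0(\tilde X,(m-i)L+aA).
\]
It is a section of $mL+aA$ on $\mathbf L$.
Its \textit{degree} is its degree in $T$.
We say that it has \textit{order at least $K$} if it lies in $J^K$.
Locally, let $x$ be an equation of $E$, let $\tilde s$ be a lift of $s$, and put $U=T-\tilde s$.
Then $J=(x,U)$, and $F=\sum g_iU^i$ has order at least $K$ exactly when $x^{K-i}$ divides $g_i$ for all $i<K$.

\begin{lemma}\label{lem:siegel}
There is an integer $N$ such that, for every $K\geq1$, there is a nonzero polynomial $F_K$ of type $(NK,1)$ and order at least $3K$.
\end{lemma}
\begin{proof}
By \eqref{eq:lower}, the polynomials of type $(m,1)$ form a space of dimension at least $c'(m+1)^{\nu+1}$, with $c'>0$.
Since $x,U$ is a regular sequence, $J^l/J^{l+1}=\Sym^l(J/J^2)$.
On $\Sigma\cong E$, the bundle $J/J^2$ is an extension of $\OO_E(-L)$ by $\OO_E(-E)$.
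So for $m\geq3K$, having order at least $3K$ imposes at most
\[
\sum_{l<3K}\ \sum_{i=0}^l h^0\bigl(E,(m-l+i)L+A-iE\bigr)
\]
linear conditions.
By Lemma \ref{lem:pieces}(1) and \eqref{eq:notbig}, only the terms with $\delta i\leq a_0+1$ can be nonzero.
Each of these is $O((m+1)^\nu)$, by Lemmas \ref{lem:pieces}(2) and \ref{lem:nef}(1).
The sum is therefore at most $c''K(m+1)^\nu$, with $c''$ independent of $K$ and $m$.
Take $N>\max(3,c''/c')$ and $m=NK$.
\end{proof}

After trivializing $L$ and $A$ at the generic point, we may speak of the roots of a polynomial in an algebraic closure of $k(X)$.

\begin{lemma}\label{lem:resultant}
Let $F,F'$ be nonzero polynomials of types $(m,a),(m',a')$, of degrees $e,e'$, and of orders at least $K,K'$.
\begin{enumerate}
\item We have $e\geq K-a/\delta$.
\item If $e\geq K\geq1$, $e'\geq K'\geq1$, and $F,F'$ have no common root, then $\delta KK'\leq ae'+a'e$.
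\end{enumerate}
\end{lemma}
\begin{proof}
If $K>e$, the leading coefficient of $F$ vanishes on $(K-e)E$.
So (1) follows from Lemma \ref{lem:order} and \eqref{eq:notbig}.

In (2), the resultant of $F$ and $F'$ is a nonzero section of
\[
(e'm+em'-ee')L+(ae'+a'e)A.
\]
By Lemma \ref{lem:order} and \eqref{eq:notbig} again, it suffices to show that it vanishes on $KK'E$.
The resultant is invariant under translation, so we compute it locally in the variable $U$.
The columns of the Sylvester matrix are $U^iF$ for $0\leq i<e'$ and $U^iF'$ for $0\leq i<e$.
Its rows are indexed by the monomials $U^b$ for $0\leq b<e+e'$.

Put $w(b)=\max(0,K+K'-b)$.
The coefficient of $U^b$ in $U^iF$ is divisible by $x$ to the power
\[
\max(0,K+i-b)\geq w(b)-w(K+i),
\]
and similarly for $F'$.
As $e+e'\geq K+K'$, every term of the determinant is divisible by $x$ to a power at least
\[
\binom{K+K'+1}{2}-\binom{K'+1}{2}-\binom{K+1}{2}=KK'.\qedhere
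\]
\end{proof}

A monic irreducible $\phi\in k(X)[T]$ defines a prime divisor $Z_\phi\subset\mathbf L$.
We say that $\phi$ \textit{passes through $s$} if $Z_\phi$ contains some $\Sigma_j$.

\begin{proposition}\label{prop:factor}
There is a monic irreducible $\phi$ passing through $s$, with a root $\tau$, such that $(T-\tau)^K$ divides $F_K$ for infinitely many $K$.
\end{proposition}
\begin{proof}
Fix $K_0$ with $\delta K_0>3N$; in particular $K_0\geq2/\delta$.
Write $F_{K_0}=F\psi$, where $\psi$ is the product, with multiplicities, of the monic irreducible factors not passing through $s$.
At every prime divisor of $\tilde X$, the Gauss valuation of the monic polynomial $\psi$ is at most $0$.
Since $\tilde X$ is normal, $F$ has regular coefficients.
It is thus of type $(NK_0-\deg\psi,1)$.

We check that $F$ still has order at least $3K_0$.
Define a valuation on $k(X)[T]$ by
\[
v_j\Bigl(\sum g_iU^i\Bigr)=\min_i\bigl(\ord_{E_j}g_i+i\ord_{E_j}x\bigr).
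\]
By normality, having order at least $3K_0$ means that $v_j\geq3K_0\ord_{E_j}x$ for all $j$.
Over the local ring of $E_j$, write $\psi=g\psi_0$ with $\psi_0$ primitive and $\ord_{E_j}g\leq0$.
No factor of $\psi$ passes through $s$, so $\psi_0(\tilde s)$ is a unit and $v_j(\psi_0)=0$.
Hence $v_j(F)\geq v_j(F_{K_0})$, as required.
By Lemma \ref{lem:resultant}(1), $\deg F\geq K_0$.

Let $K\geq K_0$, and suppose that every root of $F$ has multiplicity at most $K$ in $F_K$.
By \eqref{eq:lower} there are nonzero sections $u_i\in H^0(X,iL+A)$.
Let $\partial^{[i]}$ be the $i$-th Hasse derivative in $T$, and put
\[
F'=\sum_{i=0}^K\gamma_iu_i\,\partial^{[i]}F_K
\]
with general $\gamma_i\in k$.
Then $F'$ vanishes at no root of $F$.
It has type $(NK,2)$ and order at least $2K$, so its degree is at least $K$.
Lemma \ref{lem:resultant}(2), applied with the orders $K_0$ and $K$, gives
\[
\delta K_0K\leq NK+2NK_0\leq3NK.
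\]
This contradicts the choice of $K_0$.
So for each $K\geq K_0$, one of the finitely many roots of $F$ has multiplicity greater than $K$ in $F_K$.
One root $\tau$ occurs infinitely often, and we take its minimal polynomial for $\phi$.
\end{proof}

\subsection{A consequence of the Hodge index theorem}
The root $\tau$ is a multivalued rational section of $L$.
The next proposition will show that it has no poles.

\begin{proposition}\label{prop:hodge}
Let $V$ be a variety of dimension $n$, with an ample divisor $H$ and an effective Cartier divisor $G$.
Let $0\leq\nu<n$, and let $\theta\in\N^1(V)_\RR$ satisfy $\vol(\theta+\epsilon H)=O(\epsilon^{n-\nu})$.
For $l\geq1$, let $M_l,M'_l$ be nef $\QQ$-Cartier $\QQ$-divisors on a birational model $V_l\to V$ such that
\begin{enumerate}
\item[(a)] $\Delta_l=M'_l-M_l$ is effective and disjoint from the preimage of $G$;
\item[(b)] $M'_l\preceq\theta+H/l$;
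\item[(c)] $\liminf_l\,(M'_l)^j\cdot G\cdot H^{n-1-j}>0$ for $0\leq j\leq\nu$.
\end{enumerate}
Then $\Delta_l\cdot H^{n-1}\to0$.
\end{proposition}
\begin{proof}
Suppose not.
The nef classes $M_l\preceq M'_l$ are bounded by a fixed multiple of $H$, and $G$ is a difference of ample classes.
So all intersection numbers among $M_l,M'_l,G,H$ are bounded.
Pass to a subsequence on which they converge and $\lim\Delta_l\cdot H^{n-1}>0$.
The limits define a symmetric $n$-linear form on a vector space with basis $M,M',G,H$.
Put $\Delta=M'-M$ and $S=M+M'$.
Products of $M,M',H$ with at most one factor $\Delta$ or $G$ are nonnegative.
Every product containing both $\Delta$ and $G$ is zero.

Passing to the limit in \eqref{eq:vol} gives
\[
\epsilon^{n-\nu-1}S^{\nu+1}\cdot H^{n-\nu-1}\leq\vol(2\theta+\epsilon H)=O(\epsilon^{n-\nu}).
\]
So $S^{\nu+1}\cdot H^{n-\nu-1}=0$.
Since $S=\Delta+2M$, also $\Delta\cdot S^\nu\cdot H^{n-1-\nu}=0$.
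Let $j$ be minimal with $\Delta\cdot S^j\cdot H^{n-1-j}=0$.
Then $1\leq j\leq\nu$.

Consider the bilinear form
\[
\langle\alpha,\beta\rangle=\alpha\cdot\beta\cdot S^{j-1}\cdot H^{n-1-j}.
\]
By the Hodge index theorem on each $V_l$, it has at most one positive eigenvalue.
The numbers $\langle\Delta,M\rangle$ and $\langle\Delta,M'\rangle$ are nonnegative with sum zero.
Hence both vanish, and $\langle\Delta,\Delta\rangle=0$.
By minimality of $j$, $\langle\Delta,H\rangle>0$.
So $\Delta$ and $H$ span a hyperbolic plane, and the form is negative semidefinite on $\Delta^\perp$.

Both $S$ and $G$ lie in $\Delta^\perp$, and $\langle S,S\rangle\geq0$.
Thus $\langle S,S\rangle=0$, and the Cauchy--Schwarz inequality gives $\langle S,G\rangle=0$.
But $\langle S,G\rangle\geq(M')^j\cdot G\cdot H^{n-1-j}>0$ by (c), a contradiction.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of integrality]
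Take $\phi$ and $\tau$ from Proposition \ref{prop:factor}, with $\Sigma_j\subset Z_\phi$.
Since $s\neq0$, we have $\tau\neq0$.
Take the closure of $Z_\phi$ in the $\PP^1$-bundle compactifying $\mathbf L$, and let $V$ be its normalized blowup along $\Sigma_j$.
Then $V$ is generically finite over $X$, with function field $k(X)(\tau)$.
The exceptional divisor $G$ maps onto $Y$.

Let $Q$ and $P$ be the pullbacks to $V$ of the zero section and the section at infinity, with equations $s_0$ and $s_\infty$.
These are disjoint effective Cartier divisors, $Q\sim L+P$, and $\tau=s_0/s_\infty$.
Also, $P$ is disjoint from $G$.
We shall show that $P=0$.

For infinitely many $K$ we have $F_K=f\,(T-\tau)^K\psi$, where $f$ is the leading coefficient and $\psi\in k(V)[T]$ is monic.
Taking Gauss valuations at the prime divisors of $V$ gives $\dv f\geq KP$.
Here $f$ is a section of $mL+A$ with $m\leq NK$, and $L$ is pseudoeffective.
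So $KP\preceq NKL+A$.
Letting $K\to\infty$, we obtain
\begin{equation}\label{eq:poles}
P\preceq NL,\qquad Q\preceq(N+1)L.
\end{equation}

Fix an ample Cartier divisor $H$ on $V$.
Since $L$ is nef along $Y$, the stable base locus of $lL+H$ avoids $G$ for every $l\geq1$.
Choose $c=c(l)$ such that $|c(lL+H)|$ has no base point on $G$ and $|cH|$ is free.
Inside $H^0(V,c(lQ+H))$, consider the subspaces
\[
W=s_\infty^{cl}\,H^0(V,c(lL+H)),\qquad W'=W+s_0^{cl}\,H^0(V,cH).
\]
Let $V_l\to V$ be a normal model on which their base ideals define Cartier divisors $B_l\geq B'_l$.
Put
\[
M_l=Q+\frac Hl-\frac{B_l}{cl},\qquad M'_l=Q+\frac Hl-\frac{B'_l}{cl}.
\]
These divisors are nef.
We check the hypotheses of Proposition \ref{prop:hodge} with $\theta=(N+1)L$.
The volume bound is \eqref{eq:volupper}.
Condition (a) holds because $B_l$ avoids $G$, and (b) follows from \eqref{eq:poles}.
On $G$, the class of $M'_l$ is that of $L+H/l$, so (c) follows from Lemma \ref{lem:nef}(2).
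Therefore $\Delta_l\cdot H^{n-1}\to0$.

On the other hand, $B_l\geq clP$, while $B'_l$ avoids $P$ because $s_0$ does not vanish there.
So $\Delta_l\geq P$ for all $l$.
Hence $P\cdot H^{n-1}=0$, and $P=0$.

Thus $\tau$ is a regular section of $L$ on $V$.
As $V\to X$ is proper, $\tau$ is locally integral over $\OO_X$.
As $X$ is normal, its minimal polynomial has regular coefficients:
\[
\phi=T^e+f_1T^{e-1}+\dots+f_e,\qquad f_i\in H^0(X,iL).
\]
This polynomial vanishes on $\Sigma_j$, and $E_j$ maps onto $Y$.
Therefore $\phi(s)=0$ in $R(Y,L|_Y)$.
An integral extension of domains preserves the transcendence degree, so $\kappa(L)=\kappa(L|_Y)$.
\end{proof}

\begin{proof}[Proof of the statement on semiampleness]
One direction is clear.
Suppose $L$ is nef and $L|_Y$ is semiample.
Given a point of $Y$, choose a section of a positive multiple of $L|_Y$ that does not vanish there.
Some coefficient $f_i$ of its monic equation does not vanish there either.
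So, for some $m$, the base locus of $|mL|$ avoids $Y$.

Let $V\to X$ be a normal model on which the ideal of $Y$ and the base ideal of $|mL|$ define Cartier divisors $G$ and $B$.
Apply Proposition \ref{prop:hodge} with $V_l=V$, $\theta=M'_l=L$ and $M_l=L-B/m$.
It gives $B=0$, so $|mL|$ is free.
\end{proof}

\section{Applications of Theorem \ref{thm:B}}
We apply Theorem \ref{thm:B} first to the extension of sections, and then to the extension of morphisms.

\subsection{Extension of sections}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mathscr N$ be the normal bundle and let $i\geq1$.
In characteristic zero, the dual of $\Sym^i\mathscr N^\vee$ is the ample bundle $\Sym^i\mathscr N$.
So for a line bundle $M$ on a subvariety $Z\subset Y$,
\begin{equation}\label{eq:sym}
H^0(Z,\Sym^i\mathscr N^\vee\otimes M)\neq0\quad\Longrightarrow\quad M\text{ is big}.
\end{equation}
Taking $Z=Y$ and $M=L$ shows that formal extensions are unique.

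Let $s\in H^0(Y,L|_Y)$.
By Theorem \ref{thm:B}, $\phi(s)=0$ for some $\phi=T^e+f_1T^{e-1}+\dots+f_e$ with $f_i\in H^0(X,iL)$.
Choose $e$ minimal.
Since $\phi'/e$ is monic, $\lambda=\phi'(s)$ is a nonzero section of $(e-1)L|_Y$.

Let $Y_i$ be defined by the $i$-th power of the ideal of $Y$.
Suppose $s$ has been lifted to a root of $\phi$ on $Y_i$, and choose local lifts $s_\alpha$ of this root to $Y_{i+1}$.
Then $\phi(s_\alpha)$ is a local section of $\Sym^i\mathscr N^\vee(eL)$, and
$\phi(s_\alpha)-\phi(s_\beta)=\lambda(s_\alpha-s_\beta)$.
So the rational sections $\rho_\alpha=\phi(s_\alpha)/\lambda$ of $\Sym^i\mathscr N^\vee(L)$ satisfy
\[
\rho_\alpha-\rho_\beta=s_\alpha-s_\beta.
\]
In particular, they have a well-defined polar divisor $\Pi\leq\dv\lambda$ on $Y$.

Suppose $\Pi\neq0$.
Then $d\geq2$, because for $d=1$ we have $\deg L|_Y=0$ and $\lambda$ has no zeros.
Choose a component $\Gamma$ of $\Pi$ for which $c=\ord_\Gamma\Pi/\ord_\Gamma\lambda$ is maximal.
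The $\rho_\alpha$ glue on $\Gamma$ to a nonzero section of $\Sym^i\mathscr N^\vee(L+\Pi)|_\Gamma$.
By \eqref{eq:sym}, $(L+\Pi)|_\Gamma$ is big.
The divisor $c\dv\lambda-\Pi$ is effective and does not contain $\Gamma$.
Hence $(1+c(e-1))L|_\Gamma$ is big.
Since $L|_Y$ is nef, this gives
\[
0<L^{d-1}\cdot\Gamma\leq L^{d-1}\cdot\dv\lambda=(e-1)\,L^d\cdot Y=0,
\]
which is absurd.

So the $\rho_\alpha$ are regular, and the sections $s_\alpha-\rho_\alpha$ glue to a root of $\phi$ on $Y_{i+1}$.
By induction, $s$ extends to the formal completion $\hat X$.

If $Y$ is ample, then $X\setminus Y$ has cohomological dimension $r-1\leq n-2$ \cite[Theorem 5.4]{Ott12}.
This bound implies that $H^0(X,L)\to H^0(\hat X,L)$ is an isomorphism \cite[Theorem III.3.4]{Har70}.
\end{proof}

\subsection{Extension of morphisms}
Sommese \cite{Som76} raised the problem of extending a morphism from an ample subvariety when its fibers have dimension greater than $r$; see de Fernex and Lau \cite{dFL19,dFL20}.
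The following criterion applies to fibers of any positive dimension.

\begin{corollary}\label{cor:morphisms}
Let $Y$ be a locally big subvariety of a normal variety $X$.
Let $g:Y\to Z$ be a morphism of varieties with $g_*\OO_Y=\OO_Z$ and $\dim Z<\dim Y$.
The following are equivalent.
\begin{enumerate}
\item Some nef line bundle on $X$ restricts to the pullback of an ample line bundle on $Z$.
\item There are a morphism $f:X\to Z'$ and a finite surjective morphism $h:Z\to Z'$ with $f|_Y=h\circ g$.
\end{enumerate}
In characteristic zero, if $X$ and $Y$ are smooth and $Y$ is ample, then (1) holds if and only if $g$ extends to a morphism $X\to Z$.
\end{corollary}
\begin{proof}
Given (2), pull back an ample line bundle from $Z'$.
Conversely, a line bundle $L$ as in (1) is semiample by Theorem \ref{thm:B}.
Take $Z'=\Proj R(X,L)$, and note that $Z=\Proj R(Y,L|_Y)$.
The second ring is finitely generated and integral over the first, which gives $h$.
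In the last case the two rings are equal, by Theorem \ref{thm:C}.
\end{proof}

\section{Examples}\label{sec:examples}
In this section $k=\mathbf C$.

\begin{example}[Movable divisors]\label{ex:movable}
Let $S=\PP^1\times\PP^1$, let $X=\Proj\Sym(\OO\oplus\OO\oplus\OO(1,-1))$ over $S$, and let $L$ be the tautological line bundle.
Denote by $z_0,z_1,z_2$ the fiber coordinates.
For fixed $b\geq0$,
\[
h^0(X,mL+\OO(b,b))=\sum_{i=0}^m(m-i+1)\,h^0(S,\OO(b+i,b-i))
\]
grows linearly in $m$.
So $\kappa(L)=\kappa_\sigma(L)=1$.
The base locus $\{z_0=z_1=0\}$ of $|L|$ has codimension two, so $L$ is movable.

Let $C=\{c=0\}\subset S$ be a smooth curve of bidegree $(2,2)$ on which $\OO(1,-1)$ has finite order $m\geq2$.
To obtain one, embed an elliptic curve by two line bundles of degree two whose difference has order $m$.
For general $a_0,a_1\in H^0(S,\OO(1,3))$, put
\[
Y=\{a_0z_0+a_1z_1+cz_2=0\}.
\]
This is a $\PP^1$-bundle over $S$, and it belongs to the very ample system $|L+\OO(1,3)|$.
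On $Y$, the sections $z_0,z_1$ cut out a copy of $C$.
Hence $(L|_Y)^2=[C]\neq0$ and $(L|_Y)^3=0$.

Let $F=\{z_0=0\}\subset Y$.
Since $-L|_Y$ has no cohomology, $H^1(F,\OO_F)=H^1(Y,\OO_Y)=0$.
For $0<i<m$ we have $H^1(C,iL)=0$.
The restriction sequences for $C\subset F\subset Y$ then give $H^1(F,iL)=H^1(Y,iL)=0$ for $0\leq i<m$.
So a nowhere vanishing section of $mL|_C$ lifts to $F$ and then to $Y$.
Thus $L|_Y$ is semiample, and
\[
\kappa(L|_Y)=\kappa_\sigma(L|_Y)=2<3=\dim Y.
\]
Therefore ``nef along $Y$'' cannot be replaced by ``movable'' in Theorems \ref{thm:A}(3), \ref{thm:B} and \ref{thm:C}.
\end{example}

\begin{example}[The dimension bound]
Mumford's ruled surface $S$ carries a nef line bundle $M\not\equiv0$ with $M^2=0$ and $\kappa(M)=-\infty$ \cite[Section I.10]{Har70}.
For $\nu\geq1$, the line bundle $L=M\boxtimes\OO(1)$ on $S\times\PP^{\nu-1}$ has $\kappa_\sigma(L)=\nu$ and $\kappa(L)=-\infty$.
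A smooth ample divisor $Y$ has dimension $\nu$, and $L|_Y$ is big.
So Theorem \ref{thm:B} fails when $\dim Y=\nu$.
\end{example}

\begin{example}[Normality]
Let $Y\subset\PP^1\times\PP^2$ be a smooth ample divisor.
Form $X$ by identifying two points of $\{0\}\times\PP^2$ outside $Y$.
Descend $\OO(1,0)$ to a line bundle $L$ on $X$, gluing by a constant that is not a root of unity.
Then $L$ is nef, and $L|_Y$ is semiample and not big.
But all sections of positive multiples of $L$ vanish on the image of $\{0\}\times\PP^2$.
\end{example}

\begin{remark}
Suppose $X$ is smooth and $L$ is only pseudoeffective, with $L|_Y$ not big.
If $s\in H^0(Y,L|_Y)$ is integral over $R(X,L)$, then there are an ample $A'$ and a nonzero $u\in H^0(Y,A'|_Y)$ such that $s^mu$ extends to $X$ for every $m$.
We do not know whether the converse holds when $L$ is not nef along $Y$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:big}}
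We first show, in both cases, that every $E_j$ maps onto $Y$ and that the following holds.
\begin{itemize}
\item[$(*)$] There are $\delta>0$ and a dense open $Y_0\subset Y$ such that $\delta A-E$ is not big on any $r$-dimensional subvariety $W\subset E$ whose image is a curve meeting $Y_0$.
\end{itemize}

In case (1) we use two theorems of Totaro \cite[Theorems 8.3 and 9.1]{Tot13}, as in \cite{Lau18}.
The $q$-ample classes form an open cone, and a line bundle on an $r$-dimensional variety is $(r-1)$-ample exactly when its dual is not pseudoeffective.
Finite pullbacks preserve $q$-ampleness, so $E-\delta A$ is $(r-1)$-ample on each $E_j$ for a small rational $\delta>0$.
Hence $\delta A-E$ is not pseudoeffective on any $r$-dimensional subvariety of $E$.
This proves $(*)$.
Since $-E$ is ample on the fibers of $E\to Y$, it also shows that these fibers have dimension at most $r-1$.
So every $E_j$ maps onto $Y$.

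In case (2), each $E_j$ is finite and surjective over $\Proj\Sym\mathscr N^\vee$, and $-E$ is the pullback of $\OO(1)$.
Take $\delta=1/b$, and let $Y_0$ be the locus where $(\Sym^b\mathscr N)(-A)$ is generated by global sections.
Given a curve meeting $Y_0$, choose a smooth finite cover $C$ of it on which $A\equiv bA'$ for a line bundle $A'$.
The bundle $\mathscr G=\mathscr N|_C(-A')$ is nef.
If $(*)$ failed for this curve, some $\Sym^m(\mathscr G^\vee)$ would contain a line bundle $\Lambda$ of positive degree.
In characteristic zero this is impossible, because the dual bundle $\Sym^m\mathscr G$ is nef.
In characteristic $p$, let $\Lambda_0$ be a line bundle of degree $2g(C)$.
Every $(\Fr^e)^*\mathscr G$ is nef, so its twist by $\Lambda_0$ is globally generated.
Thus $(\Fr^e)^*\Sym^m(\mathscr G^\vee)$ embeds in a sum of copies of $m\Lambda_0$.
This gives $p^e\deg\Lambda\leq2g(C)\,m$ for all $e$, which is again impossible.

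Finally, we deduce the condition of Definition \ref{def:big} from $(*)$.
Suppose $\beta-E$ is pseudoeffective on $E_j$, but $\beta-\delta A$ is not pseudoeffective on $Y$.
Choose $b'$ with $b'A-E$ ample, and replace $\beta$ by $(\beta+\epsilon b'A)/(1+\epsilon)$ for small $\epsilon>0$.
Then $\beta-\delta A$ is still not pseudoeffective.
On $E_j$, the class $\beta-E$ is now the sum of an ample class and an effective $\RR$-divisor $\Gamma$.

The pseudoeffective cone is dual to the cone of movable curves (\cite{BDPP}; see \cite[Theorem 2.22]{FL17} for arbitrary characteristic).
So a general point of $Y$ lies on a curve $C$ with $(\delta A-\beta)\cdot C>0$.
By generic flatness, the preimage of $C$ in $E_j$ has an $r$-dimensional component $W$ that dominates $C$ and is not contained in $\Supp\Gamma$.
Then $\delta A-E=(\beta-E)+(\delta A-\beta)$ is big on $W$.
This contradicts $(*)$. \qed

\end{document}
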